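\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Pe}{\mathbb P}\newcommand{\Oh}{\mathcal O}\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathfrak d}\newcommand{\B}{\mathfrak B}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\ord}{ord}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title{A universal construction for Donaldson--Uhlenbeck spaces\\ of decorated sheaves}
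\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complex projective manifold of dimension at least two and $\rho$ a homogeneous
representation of $\GL(r)$. We consider torsion free sheaves $E$ of rank $r$ with a non-zero
homomorphism from the associated sheaf $E_\rho$ to a line bundle, and the parameter dependent slope
stability which Schmitt introduced for such objects over curves. For every representation and every
value of the parameter, we prove an effective Mehta--Ramanathan theorem and a semistable reduction
theorem. We then show that polystable reflexive objects, together with effective cycles of codimension
two, are the points of a projective moduli space. This gives a single construction of
Donaldson--Uhlenbeck spaces for principal bundles, Higgs sheaves, framed sheaves, and conic bundles,
valid in all dimensions.
\end{abstract}

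\tableofcontents

\section*{Introduction}
This paper deals with the slope stability of decorated vector bundles over base manifolds of arbitrary
dimension.

We first recall the situation without decoration. Once the base has dimension two or more, the moduli
space of stable bundles has two natural kinds of compactification.
\begin{itemize}
\item The spaces of Gieseker and Maruyama are GIT quotients. Their stability condition involves the
whole Hilbert polynomial.
\item The Donaldson--Uhlenbeck spaces belong to slope stability, the condition which occurs in gauge
theory. A boundary point is a polystable reflexive sheaf with a cycle of codimension two. Algebraic
constructions are due to Le Potier \cite{LP} and Li \cite{Li} for surfaces. In higher dimensions, Greb
and Toma \cite{GT} constructed a projective space of slope semistable sheaves, and Greb, Sibley, Toma,
and Wentworth \cite{GSTW} obtained the gauge theoretic compactification as an algebraic space which is
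finitely covered by a subvariety of it.
\end{itemize}
The constructions of the second kind rest on the restriction theorems of Mehta and Ramanathan
\cite{MR} and on Langton's theorem \cite{Lt}.

Schmitt \cite{Sch} found one semistability concept and one GIT construction for all bundles over a
curve which are decorated by means of a homogeneous representation $\rho$ of $\GL(r)$. His aim was an
algebraic counterpart to the Kobayashi--Hitchin correspondences of Banfield \cite{Ban} and Mundet i
Riera \cite{Mun}. These correspondences hold in every dimension and concern slope stability. Spaces of
Gieseker type for decorated sheaves were constructed by G\'omez and Sols \cite{GS}. The theory for slope
stability has been developed in special cases.
\begin{itemize}
\item {\bf Framed sheaves.} Sala \cite{Sala} proved restriction theorems, and Bruzzo, Markushevich, and
Tikhomirov \cite{BMT} constructed a Donaldson--Uhlenbeck space over surfaces.
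\item {\bf Principal bundles.} Balaji \cite{Bal} proved semistable reduction in all dimensions and
constructed the compactification over surfaces. Framed bundles on the plane are treated in \cite{BFG}.
\item {\bf Higgs sheaves.} The restriction theorem goes back to Simpson \cite{Si}.
\item {\bf General decorations.} Pustetto \cite{Pu} proved restriction theorems for a stronger
stability condition and, in rank at most three, for a weaker one. Both are tested on subsheaves.
\end{itemize}
The difficulty in general is that Schmitt's condition has to be tested on weighted filtrations, so that
arguments with a maximal destabilizing subsheaf are not available.

We will treat all representations and all parameters. There are four things to do.
\begin{itemize}
\item Bound the semistable objects in terms of the second Chern class alone.
\item Show that semistability, stability, and polystability pass to hypersurfaces of large degree.
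\item Construct a map to projective space which remembers exactly the polystable reflexive object and
the cycle.
\item Show that the image of this map is closed.
\end{itemize}
The outcome is stated in Theorems \ref{Restr} and \ref{Main}.

Our starting point is to test Schmitt's condition on the \emph{ordinary} Harder--Narasimhan filtration.
This gives a Bogomolov inequality which is valid for unstable decorated sheaves, too. For the
restriction theorem, we follow Bogomolov \cite{Bo} and Langer \cite{La} and apply the inequality to a
modification of the sheaf along the hypersurface. In our case, the modification is prescribed by a
weighted filtration and lives on a ramified cover. The inequality then bounds the distance between this
filtration and one which is defined on all of $X$. The moduli space is obtained, as in
\cite{LP,Li,GT}, from invariants of the restrictions to curves. We regard Schmitt's invariants as
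functions of the equations of the curve. The cycle then appears as a factor, namely as a power of its
Chow form. Finally, semistable reduction is proved by minimizing the order of vanishing of such an
invariant, an idea which Koll\'ar \cite{Ko1} used for hypersurfaces.

Section 1 collects facts on filtrations and sheaves. Section 2 contains the moduli problem, the main
results, and their proofs. Section 3 discusses examples.

Two limitations should be pointed out. Our moduli spaces are seminormal, as in \cite{GT}, and we make
no claim about non-reduced structures. Moreover, the paper is purely algebraic: we do not prove that the
spaces are homeomorphic to spaces of analytic limits of vortices.

\subsection*{Notations and conventions}
\begin{itemize}
\item We work over $\C$. $X$ is a connected projective manifold of dimension $n$, $H$ a very ample
divisor, and $\dd:=H^n$. Degrees of sheaves and cycles, and slopes $\mu$, are taken with respect to $H$.
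Subvarieties are polarized by the restriction of $H$.
\item For a torsion free sheaf $E$ of rank $r$, we set
$\Delta(E):=(2rc_2(E)-(r-1)c_1(E)^2)H^{n-2}$. The set where $E$ is not locally free is $\Sing E$.
\item If the torsion of $G$ has codimension at least two, $Z(G)$ is the codimension two cycle of the
cokernel of $G\to G^{\vee\vee}$ minus that of the kernel. For torsion free $G$, it is effective, and
$c_2(G)=c_2(G^{\vee\vee})+Z(G)$.
\item $\Q^r$ carries the standard scalar product $\langle\,,\rangle$ and norm $|\cdot|$.
\end{itemize}

\section{Preliminaries}
\subsection{Representations of the general linear group}
Fix a representation $\rho\colon\GL(r)\to\GL(V)$ in which the scalar $z$ acts as $z^\alpha$. It is a
direct summand of $((\C^r)^{\otimes a}\otimes(\bigwedge^r\C^r)^{\otimes-b})^{\oplus c}$ for suitable
$a,b,c$ with $\alpha=a-rb$ \cite[Cor.~1.2]{Sch}. Let $V=\bigoplus V_\chi$, $\chi\in\Z^r$, be the weight
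decomposition and $R\ge1$ an integer bounding the norms of the weights. The cone
\[
\bigl\{\,\gamma\in\Q^r\mid\gamma_1\le\dots\le\gamma_r,\ \textstyle\sum\gamma_i=0\,\bigr\}
\]
is spanned by the vectors $\gamma^{(j)}=(j-r,\dots,j-r,j,\dots,j)$, with $j$ entries $j-r$. The
hyperplanes $\langle\gamma,\chi-\chi'\rangle=0$, for distinct weights $\chi,\chi'$, cut it into finitely
many cones. We call the primitive integral generators of their edges \emph{elementary} (compare
\cite[\S3.1]{Sch}) and let $\Lambda\ge1$ be an integer bounding their norms.

\subsection{Weighted filtrations}\label{Filt}
Let $E$ be a torsion free sheaf of rank $r$, $M$ a line bundle, and $\tau\colon E_\rho\to M$ a non-zero
homomorphism over $X\setminus\Sing E$. Fix $\delta\in\Q_{>0}$.

A basis $v_1,\dots,v_r$ of the generic fibre of $E$ and a vector $\gamma\in\Q^r$ with $\sum\gamma_i=0$
define a \emph{weighted filtration} $\la$. Its step $\la_{\le t}$ is the saturated subsheaf spanned by
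the $v_i$ with $\gamma_i\le t$. We say that the basis \emph{splits} $\la$ and put
$\gr_t:=\la_{\le t}/\la_{<t}$ and $\gr_\la E:=\bigoplus\gr_t$. If $t_1<\dots<t_s$ are the distinct
weights and $E_j=\la_{\le t_j}$, we set
\begin{equation}\label{deg}
\deg\la:=\sum_t t\deg\gr_t=\sum_{j<s}(t_{j+1}-t_j)\rk E_j\,\bigl(\mu(E)-\mu(E_j)\bigr).
\end{equation}
The basis decomposes $\tau$ into components $\tau_\chi$. Define
\[
w(\la):=\max\{\,-\langle\gamma,\chi\rangle\mid\tau_\chi\ne0\,\},\qquad
\nu(\la):=\deg\la+\delta\,w(\la).
\]
In \cite{Sch}, the numbers $\deg\la$ and $w(\la)$ are called $M(E^\bullet,\underline\alpha)$ and
$\mu_\rho(E^\bullet,\underline\alpha;\tau)$. The filtration induced on $E_\rho$ has graded object
$(\gr_\la E)_\rho$, and $-w(\la)$ is the first index at which $\tau$ does not vanish. Thus, $\tau$
induces a non-zero homomorphism $\tau_\la\colon(\gr_\la E)_\rho\to M$ which is supported on the piece of
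weight $-w(\la)$. We write
\[
E_\la:=(\gr_\la E)^{\vee\vee},\qquad Z_\la:=Z(\gr_\la E).
\]

Any two weighted filtrations $\la,\eta$ have a common splitting basis. Adding and pairing the weight
vectors defines $\la+\eta$ and $\langle\la,\eta\rangle$, independently of that basis. A filtration is
\emph{elementary}, if its ordered weight vector is. For a fixed ordered basis, $\deg$ and $w$ are linear
on each of the cones considered above. Hence, every $\la$ can be written as
\begin{equation}\label{elem}
\la=\sum x_j\la_j,\qquad\text{with}\qquad\nu(\la)=\sum x_j\nu(\la_j),
\end{equation}
where $x_j\in\Q_{>0}$ and the $\la_j$ are elementary and split by one basis.

For two filtrations $\la,\eta$, set
\[
G_{t,u}:=(\la_{\le t}\cap\eta_{\le u})\big/(\la_{<t}\cap\eta_{\le u}+\la_{\le t}\cap\eta_{<u}).
\]
\begin{Lem}\label{Conv}
One has $\nu(\la+\eta)\le\nu(\la)+\nu(\eta)$. Suppose that equality holds and that the sums $t+u$ of a
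weight of $\la$ and a weight of $\eta$ are pairwise distinct. Then, the $G_{t,u}$ have no torsion in
codimension one, and $Z_{\la+\eta}=\sum Z(G_{t,u})$.
\end{Lem}
\begin{proof}
In a common splitting basis, $w$ is a maximum of linear functions, so it is subadditive. Put
$F_s:=\sum_{t+u\le s}\la_{\le t}\cap\eta_{\le u}$. By the modular law, $F_s/F_{<s}$ is an iterated
extension of the $G_{t,u}$ with $t+u=s$. Likewise, the graded pieces of $\la$ and of $\eta$ are iterated
extensions of the $G_{t,u}$ with fixed $t$ and fixed $u$, respectively. Therefore,
$\deg\la+\deg\eta=\sum s\deg(F_s/F_{<s})$. The steps of $\la+\eta$ are the saturations
$\overline F_s$, whence
\[
\deg\la+\deg\eta-\deg(\la+\eta)=\int\deg(\overline F_s/F_s)\,ds\ \ge\ 0.
\]
In the case of equality, $F_s=\overline F_s$ in codimension one for all $s$. If one step of a filtration
is enlarged by a sheaf $T$ of codimension at least two, then the cycles $Z$ of the two adjacent quotients
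change by $-[T]$ and $[T]$. So, their sum is not affected by saturating the steps one after the other.
\end{proof}

The following is a version of Kempf's theorem \cite{Ke}; compare also \cite{BT}.
\begin{Lem}\label{Kempf}
The function $\nu(\la)+|\la|^2/2$ attains its minimum at a unique weighted filtration. If $\nu$ takes a
negative value, then it is negative at this filtration.
\end{Lem}
\begin{proof}
Fix an ordered basis and write $\gamma=\sum x_j\gamma^{(j)}$, $x_j\ge0$. Then, $\deg\la=\sum x_jd_j$ for
integers $d_j$ which are bounded from below independently of the basis. Our function is strictly convex
and piecewise quadratic with rational coefficients, so it attains its minimum on the cone at a rational
point. Since $\langle\gamma^{(i)},\gamma^{(j)}\rangle\ge0$ and $w$ has Lipschitz constant $R$, this point
has $x_j=0$ whenever $d_j>\delta R|\gamma^{(j)}|$. Consequently, only finitely many minimal values occur
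as the basis varies. This proves existence. If $\la\ne\eta$ were two minima, then $(\la+\eta)/2$ would
give a smaller value, by Lemma \ref{Conv}. Finally, if $\nu(\la)<0$, the function is negative at small
multiples of $\la$.
\end{proof}
We call the minimum the \emph{Kempf filtration}. It is preserved by every automorphism of $E$ which
multiplies $\tau$ by a constant.

\subsection{Sheaves, coverings, and resultants}\label{Facts}
We will use the following known facts.
\begin{enumerate}
\item[(F1)] Tensor products of slope semistable sheaves are semistable modulo torsion, and semistable
sheaves satisfy $\Delta\ge0$ \cite[Thm.~3.1.4 and 7.3.1]{HL}.
\item[(F2)] Reflexive sheaves of given rank and determinant for which $\mu_{\max}$ and $c_2H^{n-2}$ are
bounded from above form a bounded family \cite{Ma}, \cite[Thm.~4.4]{La}.
\item[(F3)] A reflexive sheaf is locally free in codimension two. Its restriction to a smooth divisor is
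torsion free, and its restriction to a general member of $|eH|$ is reflexive \cite[\S1.1]{HL}.
\item[(F4)] For a smooth divisor $D$ and $N\ge1$, there is a finite Galois cover $\pi\colon Y\to X$ with
$Y$ smooth and $\pi^*D=ND'$ for a smooth divisor $D'$. This is Kawamata's construction
\cite[Thm.~17]{Ka}: take $A$ sufficiently ample and general $H_1,\dots,H_n\in|NA-D|$, and extract $N$-th
roots of the equations of the divisors $D+H_i$.
\item[(F5)] Let $B=\bigoplus_{i=1}^{n-1}H^0(\Oh_X(e_i))$, $e_i>0$. For an irreducible $Z\subset X$ of
codimension two, the tuples $f\in B$ with a common zero on $Z$ form an irreducible hypersurface to which
the incidence variety maps birationally. Let $\Res_Z$ be its equation, and extend this multiplicatively
to effective cycles. This Chow form determines $Z$, and the classes $[\Res_Z]$ of the cycles of a given
degree form a projective variety, the image of the Chow variety \cite{KM}, \cite[I.3]{Ko2}.
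\end{enumerate}

\section{Decorated sheaves}
\subsection{The moduli problem}
\subsubsection{Semistable objects}
Fix line bundles $L$ and $M$. A \emph{$\rho$-sheaf} is a pair $(E,\tau)$ as in Section \ref{Filt} with
$\det E\cong L$. Two of them are \emph{equivalent}, if an isomorphism of the sheaves carries one
decoration into a constant multiple of the other. Following \cite{Sch}, we call $(E,\tau)$
\emph{$\delta$-semistable}, if $\nu(\la)\ge0$ for all $\la$, and \emph{$\delta$-stable}, if
$\nu(\la)>0$ for all $\la\ne0$. Both notions depend only on $(E^{\vee\vee},\tau)$.

A filtration of a $\delta$-semistable $\rho$-sheaf is \emph{null}, if $\nu(\la)=0$. The $\rho$-sheaf is
\emph{$\delta$-polystable}, if it is reflexive, $\delta$-semistable, and equivalent to
$(E_\la,\tau_\la)$ for every null filtration $\la$. For $n\ge2$, we set
\[
m:=\deg M-\alpha\,\mu(E),\qquad h(E):=\frac{\Delta(E)}{2r}+\frac{\delta m}{\dd}.
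\]

A \emph{family} over a reduced scheme $S$ of finite type consists of an $S$-flat sheaf $\E$ on
$S\times X$ with torsion free fibres and a homomorphism $\E_\rho\to M$ on its locally free locus which
is non-zero on every fibre. We require $\det\E\cong L$. Here, $L$ and $M$ may be twisted by line bundles
from $S$.

\subsubsection{Ideal objects}
Let $\kappa\in\Z$. An \emph{ideal $\rho$-sheaf of charge $\kappa$} is a triple $(E,\tau;Z)$ in which
$(E,\tau)$ is $\delta$-polystable and $Z$ is an effective cycle of codimension two with
\[
c_2(E)H^{n-2}+\deg Z=\kappa.
\]
Let $\U=\U(\rho)^\delta_{L/M/\kappa}$ be the set of their equivalence classes. The charge of a
$\rho$-sheaf is $c_2(E)H^{n-2}$. No higher Chern classes are fixed.

Given a $\delta$-semistable $\rho$-sheaf $(E,\tau)$, start with $(E^{\vee\vee},\tau;Z(E))$. As long as
the current triple $(E',\tau';Z)$ has a null filtration $\la$ for which $(E'_\la,\tau'_\la)$ is not
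equivalent to $(E',\tau')$, replace it by $(E'_\la,\tau'_\la;Z+Z_\la)$. We call this the
\emph{reduction process}. It preserves the charge.

Finally, let $F\subset X\times\Pe(V)$ be a closed $\GL(r)$-invariant subset, $\Pe(V)$ being the space of
hyperplanes in $V$. We say that $(E,\tau)$ is \emph{of type $F$}, if $(x,[\tau_x])\in F$ for general
$x\in X$.

\subsection{The main results}
From now on, $n\ge2$.
\begin{Thm}\label{Restr}
For every $h_0$, there is an integer $e_0$, depending only on $\rho$, $\delta$, $H^n$, and $h_0$ and
given by \eqref{e0} below, with the following property. Let $(E,\tau)$ be a reflexive
$\delta$-semistable $\rho$-sheaf with $h(E)\le h_0$. Then, there is a closed subset $\Sigma\subset X$ of
pure codimension two, empty if $(E,\tau)$ is $\delta$-polystable, such that for all $e\ge e_0$ and every
smooth $D\in|eH|$ containing no component of $\Sigma$:
\begin{enumerate}
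\item[\rm i)] The restriction $(E_{|D},\tau_{|D})$ is $e\delta$-semistable.
\item[\rm ii)] Restriction is a bijection between the null filtrations of $(E,\tau)$ and those of
$(E_{|D},\tau_{|D})$. Up to reflexive hulls, it commutes with the formation of $(E_\la,\tau_\la)$.
\end{enumerate}
In particular, if $(E,\tau)$ is $\delta$-stable or $\delta$-polystable, then the reflexive hull of its
restriction to \emph{any} smooth $D\in|eH|$ is $e\delta$-stable or $e\delta$-polystable, respectively.
\end{Thm}

\begin{Thm}\label{Main}
{\rm i)} For every $\delta$-semistable $\rho$-sheaf $(E,\tau)$ of charge $\kappa$, the reduction process
ends with an ideal $\rho$-sheaf $\gr(E,\tau)\in\U$ which does not depend on any choice. Every element
of $\U$ arises in this way.

{\rm ii)} $\U$ is the set of closed points of a unique seminormal projective scheme with the following
properties:
\begin{enumerate}
\item[\rm 1.] For every family of $\delta$-semistable $\rho$-sheaves of charge $\kappa$ over a seminormal
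scheme $S$, the map $S\to\U$, $s\mapsto\gr(\E_s,\tau_s)$, is a morphism.
\item[\rm 2.] A map from $\U$ to a separated scheme of finite type is a morphism, if its composition with
each of these maps is.
\end{enumerate}

{\rm iii)} For every $F$ as above, the ideal $\rho$-sheaves of type $F$ form a closed subset of $\U$.
\end{Thm}

\subsection{The proof of the main results}
\subsubsection{Boundedness}
Let $\eta_E$ be the Harder--Narasimhan filtration of the sheaf $E$, the graded piece of slope $\mu_i$
being given the weight $\mu(E)-\mu_i$. Then, $\deg\eta_E=-|\eta_E|^2$.

\begin{Prop}\label{Bog}
Every $\rho$-sheaf, semistable or not, satisfies $w(\eta_E)\le m$ and
\[
\dd\,h(E)\ \ge\ \nu(\eta_E)+\tfrac12|\eta_E|^2.
\]
Here, it suffices that $H$ be ample.
\end{Prop}
\begin{proof}
Write $\eta=\eta_E$. Away from codimension two, the piece of weight $t$ of $(\gr_\eta E)_\rho$ is a
direct summand of a sum of sheaves $\gr_{t_1}\otimes\dots\otimes\gr_{t_a}\otimes L^{-b}$ with
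$\sum t_i=t$. By (F1), it is semistable of slope $\alpha\mu(E)-t$. For $t=-w(\eta)$, it maps
non-trivially to $M$. Hence, $w(\eta)\le m$.

Let $r_t=\rk\gr_t$ and $\xi_t=c_1(\gr_t)/r_t-c_1(E)/r$. By (F1) and the Hodge index theorem,
\begin{equation}\label{Hodge}
\frac{\Delta(E)}r=\sum_t\frac{\Delta(\gr_t)}{r_t}-\sum_tr_t\,\xi_t^2H^{n-2}\ \ge\ -\frac{|\eta|^2}\dd.
\end{equation}
Thus, $\dd h(E)\ge-|\eta|^2/2+\delta w(\eta)=\nu(\eta)+|\eta|^2/2$.
\end{proof}
For solutions of vortex equations, inequalities of the type $h\ge0$ are known from Chern--Weil theory
\cite{Mun,AG}. We shall need the unstable case as well.

Given $h_0$, fix an integer $\beta\ge1$ with $\beta^2\ge2\dd h_0$.
\begin{Cor}\label{Bound}
Let $(E,\tau)$ be $\delta$-semistable with $h(E)\le h_0$. Then,
\[
h(E)\ge0,\qquad|\eta_E|\le\beta,\qquad|\eta_E|^2\le\delta m\le\beta^2.
\]
In particular, $\mu_{\max}(E)\le\mu(E)+\beta$. Moreover, $\tau$ does not vanish along a divisor of degree
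greater than $m$.
\end{Cor}
\begin{proof}
The first two inequalities follow from Proposition \ref{Bog}. Next,
$0\le\nu(\eta_E)\le\delta m-|\eta_E|^2$, and \eqref{Hodge} gives
$\delta m\le\dd h(E)+|\eta_E|^2/2\le\beta^2$. If $\tau$ vanishes along $D$, apply the inequality
$m\ge0$ to $\tau\colon E_\rho\to M(-D)$.
\end{proof}

\subsubsection{Null filtrations}
\begin{Lem}\label{Null}
Let $(E,\tau)$ be reflexive and $\delta$-semistable, and let $\la,\eta$ be null filtrations.
\begin{enumerate}
\item[\rm i)] The $\rho$-sheaf $(E_\la,\tau_\la)$ is $\delta$-semistable.
\item[\rm ii)] The filtration $\la+\eta$ is null. At the generic point $\xi$ of any prime divisor, the
free module $E_\xi$ has a basis which splits both $\la$ and $\eta$.
\item[\rm iii)] There is a null filtration $\la_0$ with $Z_\la\le Z_{\la_0}$ for all null $\la$. If
$(E,\tau)$ is $\delta$-polystable, then $Z_{\la_0}=0$.
\end{enumerate}
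\end{Lem}
\begin{proof}
i) We may assume that $\la$ has integral weights $\gamma_i$. The grading defines an action of $\C^*$ on
$E_\la$ which rescales $\tau_\la$. If $(E_\la,\tau_\la)$ were unstable, its Kempf filtration $\zeta$
would therefore be split by a homogeneous basis, with weights $\zeta_i$, say. Lift this basis to $E$ and
give it the weights $\gamma_i+\eps\zeta_i$. For small $\eps>0$, the resulting filtration has
$\nu=\nu(\la)+\eps\nu(\zeta)<0$, a contradiction.

ii) Lemma \ref{Conv} and semistability show that $\la+\eps\eta$ is null for every $\eps>0$. For small
$\eps$, the second part of that lemma applies to $\la$ and $\eps\eta$. So, the $G_{t,u}$ are free at
$\xi$, and lifting bases of them gives the required basis.

iii) Since $h(E)-\deg Z_\la=h(E_\la)\ge0$, we can choose $\la_0$ with $\deg Z_{\la_0}$ maximal. Refining
a filtration can only increase its cycle. Indeed, a saturated filtration of a torsion free sheaf $G$
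extends to $G^{\vee\vee}$, and $\gr G\subset\gr(G^{\vee\vee})\subset(\gr G)^{\vee\vee}$, the first
quotient having the cycle $Z(G)$. For small $\eps$, the filtration $\la+\eps\la_0$ refines $\la$, and
$\la_0+\eps\la$ refines $\la_0$. By Lemma \ref{Conv}, these two have the same cycle. Maximality gives
\[
Z_\la\le Z_{\la+\eps\la_0}=Z_{\la_0+\eps\la}=Z_{\la_0}.
\]
In the polystable case, $E_{\la_0}\cong E$, so that $\deg Z_{\la_0}=0$.
\end{proof}
The set $\Sigma$ in Theorem \ref{Restr} will be the support of $Z_{\la_0}$. We postpone the proof of
that theorem to Section \ref{PfRestr} and first derive Theorem \ref{Main}.

\subsubsection{The choice of the curves}\label{Curves}
The charge $\kappa$ determines a value $h_0$ of $h$, and hence $\beta$. Let $\B$ be the family of
reflexive sheaves of rank $r$ and determinant $L$ with $c_2H^{n-2}\le\kappa$ and
$\mu_{\max}\le\mu+\beta$. It is bounded by (F2). It contains the reflexive hull of every
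$\delta$-semistable $\rho$-sheaf of charge at most $\kappa$.

For $f=(f_1,\dots,f_{n-1})$ in $B=\bigoplus H^0(\Oh_X(e_i))$, let $X_j=\{f_1=\dots=f_j=0\}$ and
$C_f=X_{n-1}$. We call $f$ \emph{general}, if $f_1,f_2,\dots$ are successively taken from suitable dense
open sets, and \emph{very general}, if countably many such conditions are imposed. Put
$\mathbf e=e_1\cdots e_{n-1}$ and $\delta'=\mathbf e\delta$.

\begin{Lem}\label{Sep}
One can choose $e_1,\dots,e_{n-1}$ in such a way that the smooth curves $C_f$ have genus at least two
and the following holds. Let $(E_1,\tau_1)$ and $(E_2,\tau_2)$ be reflexive $\delta$-semistable
$\rho$-sheaves of charge at most $\kappa$. For general $f$, their restrictions to $C_f$ are
$\delta'$-semistable, and $\delta'$-polystable if the given objects are $\delta$-polystable. If the two
restrictions are equivalent, then so are the given objects.
\end{Lem}
\begin{proof}
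Restriction to a general divisor in $|eH|$ preserves reflexivity and multiplies $\dd$, $\delta$, and $h$
by $e$. Hence, Theorem \ref{Restr} can be applied $n-1$ times, if $e_1,e_2,\dots$ are successively
chosen large enough.

The reflexive sheaves $\mathcal H=\mathcal Hom(E_1,E_2)$ form a bounded family. Dualizing presentations
of their duals, we obtain exact sequences $0\to\mathcal H\to\Oh(u)^{\oplus s}\to\Oh(u')^{\oplus s'}$ with
$u,u'$ fixed. They remain exact on a general $X_j$. If $\dim X_j\ge2$ and $e_{j+1}>u,u'$, Kodaira
vanishing yields $H^1(X_j,\mathcal H(-e_{j+1}))=0$. So, an equivalence over $X_{j+1}$ lifts to a
homomorphism $\psi$ over $X_j$. Its determinant is a non-zero constant, so that $\psi$ is an isomorphism.
For a suitable $z\in\C^*$, the homomorphism $\tau_2\circ\psi_\rho-z\tau_1$ vanishes along $X_{j+1}$. By
Corollary \ref{Bound} and the proof of Proposition \ref{Bog}, the minimal slope of $(E_{1|X_j})_\rho$ is
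uniformly bounded from below. Hence, this homomorphism is zero, if $e_{j+1}$ is large.
\end{proof}

\subsubsection{The Gieseker space and the theta map}\label{Theta}
Let $B'\subset B$ be a dense affine open subset over which $C_f$ is a smooth curve. Call $f\in B'$
\emph{good} for $E$, if $C_f\cap\Sing E=\emptyset$. Take $l\gg0$. By the boundedness of $\B$ and the
Koszul complex, $E(l)_{|C_f}$ is globally generated with $H^1=0$, whenever $E^{\vee\vee}\in\B$ and $f$
is good. Let $p$ be its Euler characteristic and $U=\C^p$. After shrinking $B'$, we may trivialize the
bundles with fibres $H^0(C_f,L(rl))$ and $H^0(C_f,L^b\otimes M(al))$. Call the fibres $Y_1$ and $Y_2$.
An isomorphism $\det E\cong L$ and a basis of $H^0(E(l)_{|C_f})$ now determine a \emph{Gieseker vector}
\[
(x,y)\ \in\ \Hom\bigl(\textstyle\bigwedge^rU,Y_1\bigr)\oplus\Hom\bigl((U^{\otimes a})^{\oplus c},Y_2\bigr),
\]
where $x$ is given by the determinant and $y$ by $\tau$. Let $\mathbb G$ be the product of the two spaces
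of lines, with the action of $\SL(U)$ linearized in $\Oh((p-a\delta')/r,\delta')$.

We use the following results of Schmitt \cite[Thm.~2.5 and 2.11]{Sch}. They hold as soon as $l$ exceeds
a bound which depends only on the numerical data.
\begin{quote}
\emph{The point $([x],[y])\in\mathbb G$ is semistable or polystable, if and only if the pair on $C_f$ is
$\delta'$-semistable or $\delta'$-polystable, respectively. Its orbit determines the pair up to
equivalence. The $\delta'$-semistable pairs on $C_f$ have a parameter space with a projective good
quotient.}
\end{quote}
(In \cite{Sch}, one twists by a multiple of a point. This differs from $\Oh(l)$ by a line bundle of
degree zero, which can be absorbed into $E$.)

Let $I$ be the space of invariant polynomials of bidegree $(k(p-a\delta')/r,\,k\delta')$, with $k$ so
divisible that $I$ embeds the quotient of $\mathbb G$. We record the homogeneity of $P\in I$:
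\begin{equation}\label{homog}
\begin{minipage}{0.85\textwidth}
changing the basis by $g\in\GL(U)$ and $\tau$ by $z\in\C^*$ multiplies $P(x,y)$ by
$\det(g)^kz^{k\delta'}$.
\end{minipage}
\end{equation}

Define the line
\[
\D(E):=\bigotimes_{J\subset\{1,\dots,n-1\}}
\det R\Gamma\Bigl(X,E\bigl(l-\textstyle\sum_{j\in J}e_j\bigr)\Bigr)^{(-1)^{\#J}}.
\]
It does not depend on $f$. For good $f$, the Koszul complex identifies it with $\det H^0(E(l)_{|C_f})$.
This identification is algebraic in $f$ and in flat families of sheaves \cite{KM}. Fix a generator of
$\D(E)$, and form the Gieseker vector with a basis whose determinant is this generator. Evaluation on
$I$ gives a vector
\[
\theta(E,\tau)(f)\in I^\vee.
\]
As a function of $f$, it is well defined up to one constant factor.

\begin{Prop}\label{ThetaProp}
Consider the $\rho$-sheaves of charge at most $\kappa$ with $E^{\vee\vee}\in\B$.
\begin{enumerate}
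\item[\rm i)] Up to a constant, $\theta(E,\tau)=\Res_{Z(E)}^k\cdot\theta(E^{\vee\vee},\tau)$.
\item[\rm ii)] The functions $\theta(E,\tau)$ span a finite dimensional subspace
$W\subset\Oh(B')\otimes I^\vee$.
\item[\rm iii)] $\theta(E,\tau)\ne0$, if and only if $(E,\tau)$ is $\delta$-semistable.
\item[\rm iv)] In a family, $\delta$-semistability is an open condition, and
$s\mapsto[\theta(\E_s,\tau_s)]\in|W|$ is a morphism on the semistable locus. Here, $|W|$ is the space of
lines in $W$.
\item[\rm v)] If $(E,\tau)$ is reflexive and $\delta$-semistable and $\la$ is null, then
$\theta(E,\tau)=\Res_{Z_\la}^k\cdot\theta(E_\la,\tau_\la)$, up to a constant.
\end{enumerate}
\end{Prop}
\begin{proof}
i) Let $T=E^{\vee\vee}/E$, so that $\D(E^{\vee\vee})=\D(E)\otimes\D(T)$. The incidence variety
$\mathcal C\subset X\times B$ is a vector bundle over $X$. Hence, the constant line bundle $\D(T)$ on
$B$ is the determinant of the derived direct image of the pullback of $T(l)$ to $\mathcal C$. This
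complex is acyclic where $C_f$ misses the support of $T$. If $Z_i$ is a component of $Z(E)$, then, at the
generic point of $\{\Res_{Z_i}=0\}$, the complex is a module in degree zero whose length is the
multiplicity of $Z_i$. It is acyclic at all other points of codimension one. Therefore, the canonical
section of its determinant is a constant multiple of $\Res_{Z(E)}$. In other words, the generator of
$\det H^0(E(l)_{|C_f})$ coming from $E$ is $\Res_{Z(E)}(f)$ times the one coming from $E^{\vee\vee}$.
Now, use \eqref{homog}.

ii) The reflexive $\rho$-sheaves with $E\in\B$ are the fibres of a family over a scheme $S_0$ of finite
type. Stratifying, we may take $S_0$ smooth and affine, with all line bundles involved trivial on $S_0$.
By (F3), the pairs $(s,f)$ for which $f$ is not good have codimension at least two. So, $\theta$ extends
to an element of $\Oh(S_0)\otimes\Oh(B')\otimes I^\vee$. This settles the reflexive case. The general
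case follows from i), because $\deg Z(E)$ is bounded.

iii) If $(E,\tau)$ is $\delta$-semistable, use Lemma \ref{Sep}. A filtration with $\nu(\la)<0$ restricts
to a general $C_f$ as a filtration with the value $\mathbf e\nu(\la)<0$, so that $\theta$ vanishes
identically in that case.

iv) The condition $\mu_{\max}\le\mu+\beta$ is open, so we may assume it for all fibres. Given $s_0$,
choose finitely many $f_i$, good for $\E_{s_0}$, such that evaluation at the $f_i$ is injective on $W$.
The values $\theta(\E_s,\tau_s)(f_i)$ are regular functions of $s$ near $s_0$.

v) Take $\la$ integral. The Rees module $\bigoplus_{t\in\Z}\la_{\le t}\,z^t$ with the decoration
$z^{w(\la)}\tau$ is a family over $\Spec\C[z]$. Its fibres over $z\ne0$ are equivalent to $(E,\tau)$, and
its fibre over $0$ is $(\gr_\la E,\tau_\la)$. The latter is $\delta$-semistable by Lemma \ref{Null}.
Apply iv) and i).
\end{proof}

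The remaining ingredient is a theorem of Langton type. It will be proved in Section \ref{PfLangton}.
\begin{Thm}\label{Langton}
Let $T$ be a smooth curve and $0\in T$. After shrinking $T$ and passing to a cover which is totally
ramified over $0$, every family of $\delta$-semistable $\rho$-sheaves over $T\setminus\{0\}$ extends to
such a family over $T$.
\end{Thm}

\subsubsection{Proof of Theorem \ref{Main}}
The reduction process stays within the $\delta$-semistable objects, by Lemma \ref{Null}. Suppose that it
does not end, and restrict all its terms to a very general $C_f$. The Rees family shows that the Gieseker
point of each term lies in the closure of the orbit of the preceding one. By Lemma \ref{Sep}, it does not
lie in that orbit. So, the dimensions of the orbits decrease forever, which is absurd.

An ideal $\rho$-sheaf $(E,\tau;Z)$ is the result of the process for a subsheaf $E'\subset E$ with
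$E'^{\vee\vee}=E$ and $Z(E')=Z$. One finds $E'$ by repeatedly taking kernels of surjections onto torsion
free sheaves of rank one on the components of $Z$. Thus, we can define
\[
\Phi\colon\U\to|W|,\qquad(E,\tau;Z)\mapsto\bigl[\Res_Z^k\cdot\theta(E,\tau)\bigr].
\]
This map is injective. Indeed, let two ideal $\rho$-sheaves have the same image. On a general $C_f$,
their Gieseker points are polystable and have the same image in the quotient of $\mathbb G$. They
therefore lie in one orbit. By Lemma \ref{Sep}, the two $\rho$-sheaves are equivalent. Then, the two Chow
forms are proportional, and the cycles agree. By Proposition \ref{ThetaProp} i) and v), $\Phi$ maps every
result of the reduction process for $(E,\tau)$ to $[\theta(E,\tau)]$. This proves i).

Let $S_0^{ss}\subset S_0$ be the semistable locus. On each of its components, the charge has a constant
value $\kappa'$. Multiply that component by the projective variety of Chow forms of cycles of degree
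$\kappa-\kappa'$. Then, $\Phi(\U)$ is the image of the union of these products under the morphism
$(s,Z)\mapsto[\Res_Z^k\cdot\theta(\E_s,\tau_s)]$. It is thus constructible, and every point of its
closure is the limit along a punctured smooth curve in one of the products. The Chow forms have a limit
along this curve. By Theorem \ref{Langton}, the $\rho$-sheaves have a $\delta$-semistable limit. By
Proposition \ref{ThetaProp}, the limit point lies in $\Phi(\U)$. So, $\Phi(\U)$ is closed. The property
of being of type $F$ is closed in families and is preserved by the reduction process. The same argument
therefore proves iii).

We endow $\U$ with the structure of the seminormalization of $\Phi(\U)$. Property 1 follows from
Proposition \ref{ThetaProp} iv). Let $\varphi\colon\U\to Y$ be a map as in Property 2 and
$\overline Y$ a compactification of $Y$. All $\delta$-semistable $\rho$-sheaves of charge $\kappa$ occur
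in countably many families over smooth varieties. Their images are constructible and cover $\U$, so
finitely many of them do. Hence, the graph of $\varphi$ is constructible in $\U\times\overline Y$. As
before, Theorem \ref{Langton} shows that it is closed. It maps properly and bijectively to the seminormal
scheme $\U$, and therefore isomorphically. So, $\varphi$ is a morphism. Uniqueness follows from
Properties 1 and 2.\qed

\subsubsection{Proof of Theorem \ref{Restr}}\label{PfRestr}
Let $\delta_0$ be the denominator of $\delta$ and $N:=2\Lambda R$. We take any $e_0$ with
\begin{equation}\label{e0}
e_0\dd>\frac{\beta^2}\delta\qquad\text{and}\qquad
\frac{e_0\dd}N>2\beta+\delta_0\Bigl(\frac{\beta^2}2+\beta(1+2\Lambda)(2r\beta+\delta R)\Bigr).
\end{equation}
Let $D$ be as in the theorem, and put $\sigma:=e\dd/N$. By Corollary \ref{Bound}, $\tau_{|D}\ne0$. For
filtrations of $E_{|D}$, we write $\nu_D=\deg_D+e\delta\,w_D$. The steps of a filtration of $E$ are
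subbundles at the generic point $\xi$ of $D$, so that it restricts to a filtration of $E_{|D}$ with the
same weights.

\subsubsection*{Null filtrations restrict to null filtrations}
Let $\la$ be null. Since $Z_\la$ is supported in $\Sigma$, the sheaves $\gr_t$ are locally free along
$D$ away from a subset of codimension two in $D$. Hence, the formation of $\gr_\la$ commutes with
restriction up to reflexive hulls, and $\deg_D(\la_{|D})=e\deg\la$. By Lemma \ref{Null} i) and Corollary
\ref{Bound}, $\tau_\la$ does not vanish along $D$. So, $w_D(\la_{|D})=w(\la)$, the formation of
$\tau_\la$ commutes with restriction, and $\nu_D(\la_{|D})=0$.

\subsubsection*{The basic inequality}
Let $\la$ be an elementary filtration of $E_{|D}$, with weights $\gamma_i$ and graded pieces $G_t$. We
claim that there are a filtration $\eta$ of $E$ and a basis $v_1,\dots,v_r$ of $E_\xi$ which splits
$\eta$, with weights $\eta_i$, and whose restriction splits $\la$, such that
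\begin{equation}\label{basic}
\dd\,h(E)+\frac\dd N\,\nu_D(\la)\ \ge\ \nu(\eta)+\frac12\sum_{i=1}^r(\eta_i-\sigma\gamma_i)^2.
\end{equation}

Let $\pi\colon Y\to X$ be as in (F4), of degree $q$, and let $y$ be a local equation of $D'$. Away from a
subset of codimension three in $X$, the sheaf $E$ has, near each point of $D$, a frame $(v_i)$ whose
restriction to $D$ is adapted to $\la$. Let $E'$ be the reflexive sheaf on $Y$ which agrees with
$\pi^*E$ outside $D'$ and has the frames $(y^{\gamma_i}v_i)$ along $D'$. Since
$|\gamma_i-\gamma_j|\le N$, it does not depend on the choice of the frames. In particular, it is Galois
equivariant.

In the new frame, $\tau_\chi$ is multiplied by $y^{\langle\gamma,\chi\rangle}$. If $\tau_\chi$ vanishes
on $D$, then it is divisible by $y^N$, and $N\ge|\langle\gamma,\chi-\chi'\rangle|$ for all weights
$\chi'$. Thus, $\tau$ defines a decoration
\[
\tau'\colon E'_\rho\to\pi^*M\otimes\Oh_Y(w_D(\la)D').
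\]
Filtering by the order of vanishing along $D'$ and applying the Riemann--Roch theorem to
$\iota\colon D'\hookrightarrow Y$, we find, in degrees at most two,
\[
\ch(E')=\pi^*\ch(E)-\sum_t\iota_*\Bigl(\pi^*\ch(G_t)\cdot\frac{1-\exp(-tD')}{D'}\Bigr).
\]
The degree of $D'$ over $D$ is $q/N$. With respect to $\pi^*H$, the divisor $D'$ has degree $q\sigma$,
and $D'^2\cdot\pi^*H^{n-2}=q\sigma^2/\dd$. Hence, $c_1(E')=\pi^*c_1(E)$ and
\[
\frac{\Delta(E')}{2rq}=\frac{\Delta(E)}{2r}+\frac{\deg_D\la}N-\frac{\sigma^2|\la|^2}{2\dd}.
\]
We use the polarization $\pi^*H$ and the parameter $q\delta$ on $Y$. Then,
\begin{equation}\label{hprime}
\frac\dd q\,h(E')=\dd\,h(E)+\frac\dd N\,\nu_D(\la)-\frac{\sigma^2|\la|^2}2.
\end{equation}

The Harder--Narasimhan filtration of $E'$ is Galois invariant. So, on the generic fibre, $\eta_{E'}$ is
the pullback of $q\eta$ for a filtration $\eta$ of $E$. Choose a common splitting basis of $\eta_{|D}$
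and $\la$, and lift it to a basis $(v_i)$ of $E_\xi$ which splits $\eta$. The determinant of the piece of
weight $u$ of $\eta$ in $E'$ is the pullback of the corresponding determinant in $E$, twisted by
$-\sum_{\eta_i=u}\gamma_iD'$. Therefore, the degree of $\eta$ as a filtration of $E'$ is
$q(\deg\eta-\sigma\sum\gamma_i\eta_i)$. The number $w(\eta)$ depends only on the generic fibre.
Proposition \ref{Bog} for $(E',\tau')$, divided by $q^2$, now reads
\[
\frac\dd q\,h(E')\ \ge\ \nu(\eta)-\sigma\sum\gamma_i\eta_i+\frac{|\eta|^2}2.
\]
Together with \eqref{hprime}, this is \eqref{basic}.

\subsubsection*{Lifting elementary filtrations}
Suppose, in addition, that $\nu_D(\la)\le0$. We show that $\la$ is the restriction of a null filtration.
Since $\nu(\eta)\ge0$, inequality \eqref{basic} gives
\[
\nu(\eta)\le\frac{\beta^2}2\qquad\text{and}\qquad\sum(\eta_i-\sigma\gamma_i)^2\le\beta^2.
\]
Let $\tilde\la$ and $\zeta$ be the filtrations of $E$ with the basis $(v_i)$ and the weights $\gamma_i$
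and $\zeta_i:=\eta_i-(\sigma-2\beta)\gamma_i$, respectively. Then, $\tilde\la_{|D}=\la$ and
$|\zeta|\le\beta(1+2\Lambda)$. If $\gamma_i<\gamma_j$, then
\[
\zeta_j-\zeta_i\ \ge\ 2\beta(\gamma_j-\gamma_i)-2\beta\ \ge\ 0.
\]
So, the basis can be ordered in such a way that both $(\gamma_i)$ and $(\zeta_i)$ are non-decreasing. It
follows that $\deg\eta=(\sigma-2\beta)\deg\tilde\la+\deg\zeta$. By \eqref{deg} and Corollary
\ref{Bound}, $\deg\zeta\ge-2r\beta|\zeta|$. Moreover, $w(\eta)\ge(\sigma-2\beta)w(\tilde\la)-R|\zeta|$.
Altogether,
\[
0\ \le\ (\sigma-2\beta)\,\nu(\tilde\la)\ \le\ \frac{\beta^2}2+\beta(1+2\Lambda)(2r\beta+\delta R).
\]
By \eqref{e0}, $\nu(\tilde\la)<1/\delta_0$. As $\tilde\la$ has integral weights,
$\delta_0\nu(\tilde\la)$ is an integer. Hence, $\nu(\tilde\la)=0$.

\subsubsection*{Conclusion}
An elementary filtration with $\nu_D\le0$ is the restriction of a null filtration, so it has $\nu_D=0$.
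By \eqref{elem}, this proves i). By Lemma \ref{Null} ii), the restriction of null filtrations respects
sums and scalar products. In particular, it is injective. A null filtration on $D$ is, by \eqref{elem}
and i), a positive combination of elementary null filtrations. Each of these lifts, and the corresponding
iterated sum of the lifts is a null filtration with the given restriction. This proves ii). The last
assertion follows from ii) and Lemma \ref{Null} iii).\qed

\subsubsection{Proof of Theorem \ref{Langton}}\label{PfLangton}
We use the curves of Section \ref{Curves} for the charge of the given family $(\E,\tau)$. Let $t$ be a
parameter of $A=\Oh_{T,0}$, and put $A_N=A[t^{1/N}]$, $N\ge1$. Let $K$ be the function field of
$T\times X$ and $\ord$ the valuation along $\{0\}\times X$, extended so that $\ord t=1$. Over the generic
point of $T$, fix an isomorphism $\det\E\cong L$ and a generator $\omega$ of $\D(\E)$. Trivialize $L$ and
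$M$ at the generic point of $X$.

Let $(v_i)$ be a basis of $\E_K$ and $\gamma\in\frac1N\Z^r$. The sections of $\E$ which lie in the lattice
spanned by the $t^{\gamma_i}v_i$ form a coherent flat extension $\F$ over $\Spec A_N\times X$ with torsion
free special fibre $\F_0$ \cite[Prop.~6]{Lt}. Its formation commutes with enlarging $N$. Define
\[
\ell(\F)\quad\text{by}\quad\D(\F)=A_N\,t^{\ell(\F)}\omega,\qquad
o(\F):=-\min_\chi\bigl(\ord\tau_\chi+\langle\gamma,\chi\rangle\bigr),
\]
so that $t^{o(\F)}\tau$ has a non-zero restriction to $\F_0$. We call $\F$ a \emph{model}, if the
isomorphism $\det\E\cong L$ extends, i.e., if $\sum\gamma_i+\ord(v_1\wedge\dots\wedge v_r)=0$. We shall
minimize
\[
\phi(\F):=\ell(\F)+\delta'\,o(\F)
\]
over all models.

We need one formula. Let $(u_i)$ be a basis of the lattice of an extension $\F$ over $A_N$, and let
$G_1,\dots,G_r$ be the graded pieces of the full flag which it defines in $\F_0$. Let
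$s_1\le\dots\le s_r\le s_1+1/N$ be rational numbers and $\F'$ the extension with the basis
$(t^{s_i}u_i)$. For a general curve $C=C_f$, one has
\begin{equation}\label{ell}
\ell(\F')=\ell(\F)+\sum_is_i\,\chi\bigl(G_i(l)_{|C}\bigr).
\end{equation}
Indeed, after multiplying by a power of $t$, we may assume $s_1=0$. Pass to a ring $A_{N'}$ over which
both sheaves are defined. The lattices $\D$ can be computed on $C$, and there the flag consists of
subbundles. Over $C$, the quotient $\F/\F'$ has a filtration in which $G_{i|C}$ occurs $N's_i$ times.
This gives \eqref{ell}.

\subsubsection*{The function $\phi$ is bounded from below}
Let $\F_1,\F_2,\dots$ be a sequence of models. On a very general curve $C=C_f$, they all restrict to
vector bundles, and the common generic fibre is $\delta'$-semistable. Since Schmitt's quotient is
projective, this generic fibre extends, over a finite extension of $A$, to a vector bundle $\mathcal G$
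whose special fibre is $\delta'$-semistable \cite[Lemma~5.3]{Mu}. Multiplying by a rational power of $t$,
we arrange that $\det\mathcal G=L_{|C}$. The line $\D$ is the determinant of the cohomology on $C$, so
that $\phi(\mathcal G)$ is defined as well.

The difference $\phi(\F_j)-\phi(\mathcal G)$ does not change when $l$ is increased. For, the determinant
of the cohomology is then multiplied by the determinants of the fibres at finitely many points of $C$,
and these lattices are the same for both bundles. So, for a given $j$, we may take $l$ so large that the
Gieseker vectors of $\F_{j|C}$ and $\mathcal G$ are both defined over a common valuation ring. Choose an
invariant $P$ as in Section \ref{Theta}, for this $l$ and some $k$, which does not vanish at the special
fibre of $\mathcal G$. By \eqref{homog},
\[
0\ \le\ \ord P(\F_{j|C})=k\bigl(\phi(\F_j)-\phi(\mathcal G)\bigr).
\]
Thus, $\phi$ is bounded from below on every sequence of models.

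\subsubsection*{The minimum is attained}
Given a model, rescale and reorder the $v_i$ so that $\gamma$ lies in the polytope
\[
0\le\gamma_1\le\dots\le\gamma_r\le1,\qquad\textstyle\sum\gamma_i=-\ord(v_1\wedge\dots\wedge v_r).
\]
Every rational point of this polytope defines a model. By \eqref{ell} with $N=1$, the function $\ell$ is
affine on the polytope. The function $o$ is affine on each of the cells into which the conditions
$\langle\gamma,\chi-\chi'\rangle\in\Z$ cut it. So, the minimum of $\phi$ on the polytope is attained at a
vertex of a cell. By Cramer's rule, these vertices lie in $\frac1{N_0}\Z^r$ for an integer $N_0$ which
depends only on $\rho$. On the models over $A_{N_0}$, the function $\phi$ takes values in the discrete
set $\frac1{N_0}(\Z+\delta'\Z)$. Hence, some model $\F$ over $A_{N_0}$ minimizes $\phi$ among all models.

\subsubsection*{A minimal model is semistable}
Suppose that $\F_0$, with the decoration induced by $t^{o(\F)}\tau$, is not $\delta$-semistable. The
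Galois group of $A_{N_0}$ over $A$ acts on $\F_0$ and rescales the decoration. It therefore preserves the
Kempf filtration $\la$. Split $\la$ by eigenvectors, with weights $\la_1\le\dots\le\la_r$, and lift these
to eigenvectors $u_i$ in the lattice. Each $u_i$ is a rational power of $t$ times an element of $\E_K$.
So, for rational $\eps>0$, the basis $(t^{\eps\la_i}u_i)$ defines a model $\F'$. For small $\eps$, we
have $o(\F')=o(\F)+\eps w(\la)$, and \eqref{ell} gives $\ell(\F')=\ell(\F)+\eps\,\mathbf e\deg\la$. Thus,
\[
\phi(\F')=\phi(\F)+\eps\,\mathbf e\,\nu(\la)<\phi(\F),
\]
a contradiction.\qed

\section{Examples}
We first relate the spaces $\U$ to the known moduli spaces and then specialize the representation.

\subsection{Some features of the moduli spaces}
\subsubsection*{One curve suffices}
For vector bundles, the classification problem on $X$ embeds into the one which was solved in
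\cite{Sch}.
\begin{Cor}
Given $\rho,\delta,L,M$, and $\kappa$, there is a smooth complete intersection curve $C\subset X$, such
that restriction maps the set of equivalence classes of locally free $\delta$-polystable $\rho$-sheaves
of charge at most $\kappa$ injectively to Schmitt's moduli space of $\delta'$-semistable $\rho$-pairs
on $C$.
\end{Cor}
\begin{proof}
Here, Theorem \ref{Restr} applies to all smooth divisors, and the restrictions remain locally free.
Choose smooth $X_1\supset X_2\supset\cdots$ successively. The vanishing used in the proof of Lemma
\ref{Sep} holds for all our bundles at once, by boundedness and Serre duality on $X_j$.
\end{proof}

\subsubsection*{Comparison with the Gieseker spaces}
A tensor which is semistable in the sense of \cite{GS} is slope semistable, with the parameter given by
the suitably normalized coefficient of degree $n-1$ of the stability polynomial. Fix $L$ and $M$. Theorem
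\ref{Main} gives an invariant morphism from the seminormalized parameter space of \cite{GS} to $\U$. So,
$(E,\tau)\mapsto\gr(E,\tau)$ is a morphism on the seminormalization of the moduli space of G\'omez and
Sols.

\subsection{Principal bundles}
Let $G\subset\SL(r)$ be a connected semisimple group. After adding a trivial summand to $\C^r$, we may
assume that $G$ contains no scalar other than $1$. A \emph{rational principal $G$-bundle} $P$ is a
principal bundle over an open subset whose complement has codimension at least two. Let $E_P$ be the
reflexive extension of the associated vector bundle. We refer to \cite[\S2]{Bal} for Ramanathan's notions
of semistability and polystability. For surfaces, the following is essentially Balaji's theorem.

\begin{Cor}
For every $n\ge2$, the pairs $(P,Z)$, consisting of a polystable rational principal $G$-bundle and an
effective cycle of codimension two with $c_2(E_P)H^{n-2}+\deg Z=\kappa$, form a closed subset of a space
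$\U(\rho)^\delta_{\Oh/\Oh/\kappa}$. In particular, they are the points of a projective scheme.
\end{Cor}
\begin{proof}
The group $\mu_r$ of scalars acts freely on the affine variety $Y=\SL(r)/G$. The functions on which it
acts by the tautological character are thus the sections of a very ample line bundle on $Y/\mu_r$, and
they generate $\Oh(Y)$. Choose a finite dimensional $\SL(r)$-module $V$ of such functions which embeds
$Y/\mu_r$ into $\Pe(V)$ and $Y$ as a closed orbit into $V^\vee$. It extends to a representation $\rho$
with $\alpha=1$. Let $F$ be the product of $X$ with the closure of $Y/\mu_r$, and let $Q$ be an invariant
form of positive degree which does not vanish on $Y$.

If $(E,\tau)$ is of type $F$, then $Q(\tau)$ is a constant. If it is not zero, a multiple of $\tau$ takes
values in $Y$ and is a reduction of the structure group to $G$. By the choice of $V$, equivalence of such
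reflexive $\rho$-sheaves means isomorphy of the rational principal bundles.

We claim that $(E,\tau)$ is $\delta$-semistable, if and only if $E$ is semistable and $Q(\tau)\ne0$.
These conditions imply $\deg\la\ge0$ and $w(\la)\ge0$ for all $\la$. Conversely, let $(E,\tau)$ be
$\delta$-semistable. Since $m=0$, we have $\nu(\eta_E)\le-|\eta_E|^2$, so that $E$ is semistable. The
same argument applies to the restriction to a general curve $C$ as in Lemma \ref{Sep}. The semistable
bundles of degree zero on $C$ form a Tannakian category, and the group of $E_{|C}$ at a point $x$ fixes
the non-zero vector $\tau_x$. If $Q(\tau)=0$, this vector is unstable. Its optimal flag is preserved by
its stabilizer \cite{Ke}. So, the flag extends to a filtration of $E_{|C}$ by subbundles of degree zero
with $w<0$, which is impossible.

Now, $E_P$ is semistable, if and only if $P$ is \cite{RR}. A filtration has $w(\la)=0$, if and only if
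its Rees family takes values in $Y$, i.e., if and only if it comes from a reduction of $P$ to a parabolic
subgroup. In that case, $(E_\la,\tau_\la)$ belongs to the associated Levi bundle. Hence, the null
filtrations correspond to the admissible reductions, and the two notions of polystability agree. Apply
Theorem \ref{Main} iii).
\end{proof}

\subsection{Higgs sheaves}
Embed $\Omega^1_X\oplus\Oh_X$ as a subbundle into some $M^{\oplus s}$, and let
$V=\mathrm{End}(\C^r)^{\oplus s}$. For a suitable $F$, the decorations of type $F$ are the pairs
$(\varphi,z\cdot\mathrm{id})$ with $\varphi\colon E\to E\otimes\Omega^1_X$ over $X\setminus\Sing E$,
$\varphi\wedge\varphi=0$, and $z\in\C$. Let $z=1$. Then, $w(\la)\ge0$, with equality exactly for the
$\varphi$-invariant filtrations.

For a semistable Higgs sheaf, consecutive Harder--Narasimhan slopes differ by at most $\deg M$. So, there
is a constant $\delta_\infty$ with $\deg\la\ge-\delta_\infty$ for all elementary $\la$. For
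$\delta>\delta_\infty$, every elementary filtration which is not $\varphi$-invariant has $\nu>0$. By
\eqref{elem}, $\delta$-semistability and $\delta$-polystability are then the usual notions for Higgs
sheaves. The locus $z=0$ is closed, by Theorem \ref{Main} iii). Therefore, the polystable reflexive Higgs
sheaves with determinant $L$, together with cycles of codimension two and with total charge $\kappa$, form
an open subset of a projective scheme.

\subsection{Framed sheaves}
For $V=(\C^r)^{\oplus s}$, a decoration is a homomorphism $E\to M^{\oplus s}$, and $\delta$-semistability
is the usual slope condition for framed sheaves \cite[\S3.4]{Sch}. Framings with values in any vector
bundle are obtained by embedding it as a subbundle into $M^{\oplus s}$ and choosing $F$ accordingly.
Theorem \ref{Main} provides their Donaldson--Uhlenbeck spaces in all dimensions.

This example also shows that Proposition \ref{Bog} is sharp. Let $E=\Oh(j)\oplus\Oh(-j)$, $j>0$, let
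$\tau$ be the projection to $M=\Oh(j)$, and let $\delta=2j\dd$. Then, $\nu(\eta_E)=0$ and
$\dd\,h(E)=j^2\dd^2=|\eta_E|^2/2$.

\subsection{Conic bundles}
For $V=S^2\C^r$, a decoration $S^2E\to M$ defines a family of quadrics over $X$. Its discriminant is a
section of $M^r\otimes L^{-2}$. From $r=3$ on, semistability involves filtrations with more than one step
\cite[\S3.7]{Sch}. Corollary \ref{Bound} gives the inequality
\[
H^n\cdot\Delta(E)+2\delta\,\deg(M^r\otimes L^{-2})\ \ge\ 0
\]
for every $\delta$-semistable quadric sheaf. By Theorem \ref{Restr}, $\delta$-stable conic and quadric
bundles stay stable on all smooth hypersurfaces of explicitly bounded large degree. By Theorem
\ref{Main}, they have Donaldson--Uhlenbeck spaces in every rank and over every projective manifold.

\end{document}
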